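\documentclass[a4paper, 10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, hyperref}
\hypersetup{hidelinks}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Av}{\mathsf P}
\newcommand{\gs}{\mathsf g}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}

\title[The Noether number and the characteristic]{On the dependence of the Noether number \\ on the characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and let $\beta^p(G)$ be its Noether number in characteristic $p$. If $G$ is abelian and $p \nmid |G|$, then $\beta^p(G)$ is the Davenport constant of $G$, whence $\beta^p(G)=\beta^0(G)$. Whether this equality holds for all finite groups of order prime to $p$ is a problem going back to Knop. We show that it fails for every prime $p\ge5$. The counterexamples have the form $C_N\times \PGL_2(\F_q)$, and we determine their Noether number in characteristic zero.
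\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $F$ be a field whose characteristic does not divide $|G|$. For a finite-dimensional $FG$-module $V$, let $\beta(G,V)$ be the least $d$ such that the invariant ring $F[V]^G$ is generated in degrees at most $d$. The \emph{Noether number} of $G$ is the supremum of $\beta(G,V)$ over all $V$. It is at most $|G|$, by Noether, Fleischmann \cite{Fl00}, and Fogarty \cite{Fo01}. It depends on $F$ only through the characteristic $p \ge 0$, and we denote it by $\beta^p(G)$.

For abelian $G$, the indecomposable invariant monomials correspond to the minimal zero-sum sequences over the character group, and the Noether number is the Davenport constant $\mathsf D(G)$ (\cite{Sc91}; see \cite{Cz-Do-Ge16} for a survey). In particular, the characteristic plays no role. For arbitrary $G$, the following is known.
\begin{itemize}
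\item[(a)] We have $\beta^p(G)\ge\beta^0(G)$ for all primes $p$, with equality for all but finitely many of them (Knop \cite[Theorem 4.7]{Kn04}).
\item[(b)] Equality holds for all $p\nmid |G|$ if $G$ is abelian, if $G$ has a cyclic subgroup of index two, or if $|G|<32$ (\cite[Theorem 4.7]{Cz-Do-Sz18}).
\end{itemize}
Knop \cite{Kn04} pointed out that no example with $p\nmid|G|$ and $\beta^p(G)>\beta^0(G)$ was known. Cziszter, Domokos, and Sz\"oll\H{o}si \cite[Problem 4.6]{Cz-Do-Sz18} posed the problem whether $\beta^p(G)=\beta^0(G)$ for all finite groups $G$ and all primes $p\nmid |G|$. Our main result gives a negative answer.

\begin{theorem}\label{main}
For every prime $p\ge5$ there are infinitely many primes $q$ with the following property. For all sufficiently large primes $N$, the order of $G=C_N\times\PGL_2(\F_q)$ is not divisible by $p$, and
$$
\beta^0(G)=N(q+1)+3, \qquad\text{whereas}\qquad \beta^p(G)\ge N(q+1)+4 .
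$$
\end{theorem}

Every module is a direct summand of a multiple of the regular module. So the dependence on a non-modular characteristic already occurs for permutation representations. The cases $p=2$ and $p=3$ remain open.

Our use of a large abelian factor is suggested by the work of Geroldinger, Qu, and Wang \cite{Ge-Qu-Wa26} on extremal minimal zero-sum sequences. They adjoin a large abelian direct factor to a fixed abelian group and study the excess of the Davenport constant over the contribution of this factor (see also \cite{Li26}). Their key step confines the relevant part of the fixed group to a few terms of an extremal sequence. A property that can be arranged on these few terms then holds at the true extremal length.

We work with a non-abelian fixed group and a large cyclic factor. We attach to an indecomposable invariant of maximal degree a single monomial, in which all but boundedly many factors have the same character. The remaining factors determine the excess, through the vanishing of certain character sums. Unlike a zero-sum condition, this vanishing can depend on the characteristic.

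To be precise, let $H=\PGL_2(\F_q)$ and let $T\le H$ be cyclic of order $q+1$. A nontrivial irreducible $\C H$-module $W$ is \emph{spherical} if $W^T\ne0$. Then $W^T$ is a line, on which the nontrivial element of $N_H(T)/T\cong C_2$ acts by a scalar $\pm1$, the \emph{sign} of $W$. A \emph{vanishing triple} consists of pairwise non-isomorphic spherical modules $W_1,W_2,W_3$ of dimensions $q\pm1$ such that the product of their signs is $1$ and every $H$-invariant trilinear form vanishes on $W_1^T\times W_2^T\times W_3^T$.

\begin{theorem}\label{reduction}
Let $q>1024$ be a prime with $q\equiv3 \pmod 4$. For all sufficiently large primes $N$, we have
$$
\beta^0\big(C_N\times\PGL_2(\F_q)\big)-N(q+1)\in\{3,4\},
$$
and the value is $3$ if $\PGL_2(\F_q)$ has no vanishing triple.
\end{theorem}

\begin{theorem}\label{nonvanishing}
Let $q$ be a prime such that
\begin{equation}\label{admissible}
q\equiv 11 \pmod{72}\qquad\text{and}\qquad \prod_{\substack{r\mid q^2-1\\ r>3 \text{ prime}}}\frac{r}{r-1}<\frac{49}{48}.
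\end{equation}
Then $\PGL_2(\F_q)$ has no vanishing triple.
\end{theorem}

Section \ref{sec:prelim} contains a lower bound for Noether numbers and a formula for triple products. In Section \ref{sec:main} we deduce Theorem \ref{main} from the other two theorems. Their proofs, which do not use Section \ref{sec:main}, follow in Sections \ref{sec:reduction} and \ref{sec:nonvanishing}.

\section{Background and two Lemmas}\label{sec:prelim}

For integers $a,b$, we put $[a,b]=\{x\in\Z\colon a\le x\le b\}$. Modules are finite-dimensional over an algebraically closed field $F$ whose characteristic does not divide the group order. For a finite group $H$, let $\Av=|H|^{-1}\sum_{g\in H}g$. If $y_1,\ldots,y_s$ are vectors in $H$-modules, then $\Av(y_1\otimes\cdots\otimes y_s)=0$ if and only if all invariant multilinear forms vanish at $(y_1,\ldots,y_s)$. We call the sequence $y_1,\ldots,y_s$ \emph{zero-sum free} if all $y_i$ are nonzero and
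$$
\Av\Big(\bigotimes_{i\in I}y_i\Big)=0\qquad\text{for all }\ \emptyset\ne I\subseteq[1,s].
$$
For one-dimensional modules this is the usual notion for the sequence of their characters.

\begin{lemma}\label{lower}
Let $T$ be a cyclic subgroup of a finite group $H$, let $N$ be coprime to $|T|$, and let $G=C_N\times H$. If there is a zero-sum free sequence of $s$ vectors fixed by $T$, then the Noether number of $G$ over $F$ is at least $N|T|+s$.
\end{lemma}

\begin{proof}
The group $K=C_N\times T$ is cyclic of order $n=N|T|$. Let $V_0$ be the $G$-module induced from a faithful character of $K$, with its basis indexed by $G/K$. Let $v$ be the basis vector of the coset $K$ and let $x$ be the corresponding coordinate. Let $y_i\in W_i^T$ be the given vectors, and choose $T$-invariant linear forms $x_i$ on $W_i$ with $x_i(y_i)=1$. We let $C_N$ act trivially on each $W_i$. The invariant
$$
\sum_{g\in G/K}g(x^nx_1\cdots x_s)\in F[V_0\oplus W_1\oplus\cdots\oplus W_s]^G
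$$
has multidegree $(n,1,\ldots,1)$ and takes the value $1$ at $(v,y_1,\ldots,y_s)$.

Suppose that it is decomposable. Then there are two nonconstant multihomogeneous invariants that do not vanish at this point and whose multidegrees add up to $(n,1,\ldots,1)$. By $K$-invariance, their degrees on $V_0$ are multiples of $n$. So one of them is a multilinear form on some of the $W_i$, which contradicts zero-sum freeness.
\end{proof}

From now on, $q\ge7$ is a prime, and we set
$$
k=\F_q,\qquad E=\F_{q^2},\qquad H=\PGL_2(k),\qquad e=q+1.
$$
Let $\phi$ be the quadratic character of $k$, with $\phi(0)=0$. For a finite product $A$ of finite extensions of $k$, we put $\phi_A=\phi\circ\Nm_{A/k}$. The Gauss sum of a character $\lambda$ of $A^\times$ is
$$
\gs(\lambda)=\sum_{a\in A^\times}\lambda(a)\exp(2\pi i\tr_{A/k}(a)/q).
$$
We have $|\gs(\lambda)|\le|A|^{1/2}$, with equality if and only if $\lambda$ is nontrivial on each factor. We refer to \cite{Be-Ev-Wi98} for Gauss and Jacobi sums, including the theorems of Stickelberger and of Davenport--Hasse.

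For $\eps=\pm1$, let $A_\eps$ be the quadratic algebra $A_{1}=k\times k$ or $A_{-1}=E$, with conjugation $a\mapsto\bar a$. The group $T_\eps=\{z\in A_\eps\colon z\bar z=1\}$ is cyclic of order $q-\eps$, and we identify $T_1$ with $k^\times$ by the first projection. Its quadratic character $\nu$ satisfies $\nu(a/\bar a)=\phi(a\bar a)$. Hence $\nu(-1)=\eps\phi(-1)$ and
\begin{equation}\label{nu}
\phi(z+z^{-1}+2)=\nu(z)\ \ (z\ne-1),\qquad \phi(z+z^{-1}-2)=\eps\nu(z)\ \ (z\ne1).
\end{equation}

We write $H=\GL_k(E)/k^\times$ and $T=E^\times/k^\times$, and we identify $T$ with $T_{-1}$ by $t\mapsto t/\bar t$. The conjugation $\tau$ of $E$ generates $N_H(T)/T$. The $q(q-1)$ cosets in $T\backslash H$ are represented by $1$, $\tau$, and the maps $g_b=1+b\tau$ with $b\in E$ and $\det g_b=1-b\bar b\notin\{0,1\}$. Each such determinant occurs $e$ times.

We recall the character table of $H$ (see \cite{PS83}). There are two linear characters, and they restrict to $1$ and $\nu$ on $T$. The other irreducible $\C H$-modules are the $W(\eps,\theta)$, where $\theta$ is a character of $T_\eps$, with $\theta^2\ne1$ if $\eps=-1$. They are self-dual, and the only isomorphisms are $W(\eps,\theta)\cong W(\eps,\theta^{-1})$.
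\begin{itemize}
\item If $\theta^2\ne1$, the dimension is $q+\eps$. The trace of a non-scalar $g\in\GL_k(E)$ is $\eps\sum_\zeta\theta(\zeta/\bar\zeta)$, summed over all $\zeta\in A_\eps$ with the same characteristic polynomial as $g$. If $\theta^2=1$, the dimension is $q$, and $\theta(\det g)$ has to be subtracted from this sum.
\item Every character of $T$ occurs once in $W(\eps,\theta)$, except that $\theta^{\pm1}$ are missing if $\eps=-1$, and $\theta\circ\det$ is missing if $\theta^2=1$.
\item $W(\eps,\theta)$ is spherical if and only if $\theta\ne1$, and then its sign is $\eps\theta(-1)$.
\end{itemize}

Let $y\in W(\eps,\theta)$ be a unit vector, for an invariant inner product, on which $T$ acts by a character $\mu$. Put
$$
c_y(g)=\langle gy,y\rangle=e^{-1}\sum_{t\in T}\mu(t)^{-1}\tr(tg).
$$
Then $c_y(\tau)=\pm1$ if $\mu^2=1$, and $c_y(\tau)=0$ otherwise. The term $\theta\circ\det$ does not contribute to $c_y$, because its restriction to $T$ differs from $\mu$. Therefore $e\,c_y(g_b)=\Phi_y(\det g_b)$, where, for $\delta\in k^\times$,
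\begin{equation}\label{Phi}
\Phi_y(\delta)=\eps\sum_{\substack{(t,\zeta)\in(E^\times\times A_\eps^\times)/k^\times\\ \zeta+\bar\zeta=t+\bar t,\ \ \zeta\bar\zeta=\delta t\bar t}}\mu^{-1}(t/\bar t)\,\theta(\zeta/\bar\zeta).
\end{equation}
If $y_1,\ldots,y_s$ are such vectors and the product of their characters is trivial, then summing over $T\backslash H$ gives
\begin{equation}\label{norm}
q(q-1)\,\|\Av(y_1\otimes\cdots\otimes y_s)\|^2=1+\prod_{i=1}^sc_{y_i}(\tau)+e^{1-s}\sum_{\delta\ne0,1}\ \prod_{i=1}^s\Phi_{y_i}(\delta).
\end{equation}

For $\mu=1$, the $\Phi_y$ are the Legendre and Soto-Andrade sums (see \cite{Ka02, Ka93}). The next lemma is a finite analogue of the classical formula of Adams for the integral of three Legendre polynomials. Its split case is close to known evaluations of finite hypergeometric sums \cite{Gr87}. We need all types of triples, and we give a uniform proof.

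\begin{lemma}\label{triple}
For $i\in[1,3]$, let $y_i$ be a $T$-fixed unit vector in a spherical module $W(\eps_i,\theta_i)$, and suppose that the product of the three signs is $1$. Then
$$
\kappa:=q(q-1)e^2\,\|\Av(y_1\otimes y_2\otimes y_3)\|^2=2q^2-q^{-2}(\Gamma+\Gamma'),
$$
where $|\Gamma|,|\Gamma'|\le q^4$ and the following statements hold.
\begin{enumerate}
\item There are characters $\lambda_0,\ldots,\lambda_3$ of $E^\times$ with $\lambda_0\lambda_1\lambda_2\lambda_3=1$ and $\lambda_0\lambda_i(a)=\theta_i(a^{1+\eps_iq})$ for $i\in[1,3]$ such that
$$
\Gamma^2=\pm\prod_{j=0}^3\gs(\lambda_j)\,\gs(\lambda_j^{-1}\phi_E).
$$
The multiset of these eight characters is stable under $\lambda\mapsto\lambda^q$.
\item If all $\eps_i=-1$, then each $\lambda_j$ restricts to $\phi$ on $k^\times$, and $\Gamma=\prod_j\gs(\lambda_j)$.
\item If all $\eps_i=1$, then $\Gamma$ and $\Gamma'$ are the values of $\prod_j\gs(\chi_j)\gs(\chi_j^{-1}\phi)$ for the two quadruples of characters of $k^\times$ with $\chi_0\chi_1\chi_2\chi_3=1$ and $\chi_0\chi_i=\theta_i$ for $i\in[1,3]$.
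\end{enumerate}
\end{lemma}

\begin{proof}
We may suppose that $\eps_2=\eps_3$, and we put $\eps=\eps_1$. For $z\in Z=T_{\eps_1}\times T_{\eps_2}\times T_{\eps_3}$, put
$$
\theta(z)=\prod_i\theta_i(z_i),\qquad \nu(z)=\prod_i\nu(z_i),\qquad S(z)=\sum_{x\in k}\phi\Big(\prod_i(z_i+z_i^{-1}-x)\Big).
$$
The hypothesis on the signs says that $\theta(-1,-1,-1)=\eps$.

\smallskip\noindent
{\bf Step 1.} Put $x=4/\delta-2$. For fixed $\zeta$ in \eqref{Phi}, with $w=\zeta/\bar\zeta$, the number of solutions $t\in E$ is $1-\nu(w)\phi(w+w^{-1}-x)$. Hence
$$
\Phi_{y_i}(\delta)=-\eps_i\sum_{w\in T_{\eps_i}}\theta_i(w)\nu(w)\phi(w+w^{-1}-x).
$$
As $\delta$ runs through $k\setminus\{0,1\}$, $x$ runs through $k\setminus\{\pm2\}$. By \eqref{nu}, the right side equals $1$ at $x=2$ and $\eps_i\theta_i(-1)$ at $x=-2$. Thus \eqref{norm} gives
\begin{equation}\label{kappa1}
\kappa=2e^2-2-\eps\sum_{z\in Z}\theta(z)\nu(z)S(z).
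\end{equation}

\smallskip\noindent
{\bf Step 2.} Let $A=A_{\eps_1}\otimes_kA_{\eps_2}$. Write $a\mapsto a'$ for the conjugation of the second factor and $a\mapsto a^*$ for the conjugation of both factors. Let $B$ be the fixed algebra of $*$ and let $U=\{t\in A\colon tt^*=1\}$. Consider the maps
$$
U\to T_{\eps_1},\quad t\mapsto tt',\qquad\text{and}\qquad U\to T_{\eps_2},\quad t\mapsto t'/t.
$$
If $\eps_1=\eps_2$, then $U\cong T_\eps\times T_\eps$, and $t\mapsto t'$ interchanges the factors. Otherwise $U\cong E^\times$, and the two maps are $t\mapsto t^{q+1}$ and $t\mapsto t^{q-1}$, up to order and inversion. In either case both maps are surjective, the second has kernel $T_\eps$, and $\nu(tt')=\nu(t'/t)$.

Let $X=\{(t,z)\in U\times Z\colon t'=tz_2z_3\}$. For $(t,z)\in X$, the element
$$
f(t,z)=\frac{(1-tz_1)(1-tz_2)(1-tz_3)(1-tz_1z_2z_3)}{t^2z_1z_2z_3}
$$
is fixed by both involutions, and so it lies in $k$. We claim that
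\begin{equation}\label{kappa2}
\kappa=2q^2-\Sigma,\qquad\text{where}\quad \Sigma=\sum_{(t,z)\in X}\theta(z)\nu(z)\phi(f(t,z)).
\end{equation}

Fix $(t,z)\in X$. The points of $X$ above $z$ are the $(ta,z)$ with $a\in T_\eps$, and
$$
f(ta,z)=\alpha a^2+\gamma a+c+\bar\gamma\bar a+\bar\alpha\bar a^2,
$$
where $\gamma\in A_\eps$, $c\in k$, and $\alpha=z_1tt'\in T_\eps$. Note that $\nu(\alpha)=\nu(z)$. For $x\in k$, define a ternary quadratic form on $A_\eps\oplus k$ by
$$
Q_x(a,u)=\alpha a^2+\bar\alpha\bar a^2+(\gamma a+\bar\gamma\bar a)u+cu^2+x(a\bar a-u^2).
$$
Over $\bar k$, the singular conics of this pencil are the line pairs through the four zeros of $f$. The coefficient of $a\bar a$ in such a product of two linear forms shows that they occur at $x=z_i+z_i^{-1}$. Comparing leading coefficients in $x$, we obtain
$$
\det Q_x=\Delta\prod_i(x-z_i-z_i^{-1}),
$$
where $\Delta$ is a discriminant of $A_\eps$, so that $\phi(\Delta)=\eps$.

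The pencil contains a form of rank one if and only if the four zeros coincide in pairs. This means that at least two of the $z_i$ equal the same $\eta\in\{\pm1\}$, and the form is then $Q_{2\eta}$. Evaluating it at $(a,0)$ with $a\in T_\eps$ and using \eqref{nu}, we see that $\phi$ equals $\nu(z)r(z)$ on its nonzero values, where $r(z)=1$ if $\eta=1$ and $r(z)=\eps$ if $\eta=-1$. We put $r(z)=0$ if there is no such $\eta$.

For a ternary form $Q$, the sum of $\phi\circ Q$ over $\mathbb P^2(k)$ is $q\phi(-\det Q)$ in rank three, $0$ in rank two, and $\pm q^2$ in rank one. On the other hand, $\sum_x\phi(Q_x(a,u))$ equals $q\phi(Q_0(a,u))$ on the conic $a\bar a=u^2$ and $0$ elsewhere. This conic has $1+\eps$ points with $u=0$, and $\phi\circ Q_0$ equals $\nu(\alpha)$ there. Summing in both orders gives
$$
\sum_{a\in T_\eps}\phi(f(ta,z))+(1+\eps)\nu(z)=\eps S(z)+q\,\nu(z)r(z).
$$
We multiply by $\theta(z)\nu(z)$ and sum over $z$. Since all $\theta_i\ne1$, we have $\sum_z\theta(z)=0$ and $\sum_z\theta(z)r(z)=-2-2\eps\theta(-1,-1,-1)=-4$. Together with \eqref{kappa1}, this proves \eqref{kappa2}.

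\smallskip\noindent
{\bf Step 3.} Let
$$
Y=\{(a_1,a_2,\rho)\in A^\times\times A^\times\times k^\times\colon\rho^2=\Nm_{A/k}(a_1a_2)\}.
$$
With $s_i=-a_i/a_i^*$, the formulas
$$
z_1=\frac{\rho}{(a_1a_1')^*\,a_2a_2'},\qquad t=\frac{s_1}{z_1},\qquad z_2=\frac{s_2}{t},\qquad z_3=\frac{s_2'}{t}
$$
define a map $Y\to X$, because $z_1^2=s_1s_1'/(s_2s_2')$. By Hilbert's Theorem 90 for $A/B$, each fibre has $|B^\times|^2$ elements. The numerator of $f(t,z)$ is $(1-s_1)(1-s_1')(1-s_2)(1-s_2')$ and its denominator is $z_1s_2s_2'$, whence
$$
f(t,z)=\rho^{-1}\Nm_{B/k}\big((a_1+a_1^*)(a_2+a_2^*)\big).
$$

The map $Y\to Z$ is a homomorphism, so $\theta(z)\nu(z)\phi(\rho)$ is a character of $Y$. Its value at $(1,1,-1)$ is $\eps\cdot\eps\phi(-1)^3\cdot\phi(-1)=1$. Hence it factors through a subgroup of index two in $A^\times\times A^\times$. Let $\Lambda$ and $\Lambda'$ be its two extensions to this group. Both restrict to $\phi_B\times\phi_B$ on $B^\times\times B^\times$.

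If a character $\lambda$ of $A^\times$ restricts to $\phi_B$, then summation over the cosets of $B^\times$ gives
$$
\gs(\lambda)=\gs(\phi_B)\sum_{a\in A^\times/B^\times}\lambda(a)\phi_B(a+a^*).
$$
As $\gs(\phi_B)^2=q^2$, we obtain $\Sigma=q^{-2}(\Gamma+\Gamma')$, where $\Gamma=\gs(\Lambda)$ and $\Gamma'=\gs(\Lambda')$ are Gauss sums of the algebra $A\times A$ of order $q^8$.

\smallskip\noindent
{\bf Step 4.} Let $\iota\colon A\to E$ be the homomorphism compatible with our identifications of the $T_{\eps_i}$ with subgroups of $E^\times$. Let $\alpha_0,\ldots,\alpha_3$ be the images of $a_1',a_1,a_2,a_2'$ under $\iota$, and let $\alpha_0^*,\ldots,\alpha_3^*$ be the images of their $*$-conjugates. These eight maps identify $(A\times A)\otimes_kE$ with $E^8$. The composition of $\Lambda$ with the norm from $E$ to $k$ has the form $\prod_j\lambda_j(\alpha_j)\lambda_j^*(\alpha_j^*)$. The Frobenius map permutes these eight characters, and the Davenport--Hasse lifting theorem gives $\Gamma^2=\pm\prod_j\gs(\lambda_j)\gs(\lambda_j^*)$.

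The homomorphisms from $Y$ to $Z$, to $k^\times$, and to $A^\times\times A^\times$ come from homomorphisms of algebraic groups over $k$, and so they commute with norms. Therefore, on the $E$-valued points of $Y$,
$$
\prod_j\lambda_j(\alpha_j)\lambda_j^*(\alpha_j^*)=\phi_E(z_1z_2z_3\rho)\prod_i\theta_i\big(z_i^{1+\eps_iq}\big).
$$
Take $\alpha_j=\alpha_j^*=\rho$ for one $j$, and all other coordinates equal to $1$. Then $z=1$, and we get $\lambda_j\lambda_j^*=\phi_E$. Next take all $\alpha_j^*=1$,
$$
(\alpha_0,\alpha_1,\alpha_2,\alpha_3)=(uz_1z_2z_3,uz_1,uz_2,uz_3),\qquad\text{and}\qquad\rho=u^2z_1z_2z_3,
$$
with arbitrary $u,z_i\in E^\times$. This gives the remaining relations in Part 1.

If all $\eps_i=-1$, then $\alpha_0,\ldots,\alpha_3$ identify $A\times A$ with $E^4$. So the $\lambda_j$ are the components of $\Lambda$, and $\lambda_j^*=\lambda_j^q$, which gives Part 2. If all $\eps_i=1$, then the same two substitutions can be made over $k$, for both $\Lambda$ and $\Lambda'$, which gives Part 3.
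\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{main}]
Let $p\ge5$ be a prime. Fix a prime $\ell>\max\{p,1000\}$ with $\ell\equiv-1\pmod{24(p-1)}$. Then $w=(\ell-1)/2$ is coprime to $p-1$. Moreover, $2$ and $3$ are squares modulo $\ell$, while $-1$ is not. Let $\zeta$ be a primitive $\ell$th root of unity, let $\mathcal O=\Z[\zeta]$, and let $\sigma_b$ be the automorphism $\zeta\mapsto\zeta^b$.

\smallskip\noindent
{\bf Step 1.} \emph{The choice of $q$.}
Let $Q$ be the least common multiple of $72$, $p$, and all primes below $1000$. Norm maps are surjective on units modulo powers of unramified primes. Hence there is an integer $\gamma$ of $\Q(\sqrt{-\ell})\subset\Q(\zeta)$ with $(\gamma\bar\gamma)^w\equiv2\pmod p$. For the same reason there is an $\alpha_0\in\mathcal O$ with
$$
\alpha_0\equiv1 \pmod{\ell},\qquad \alpha_0\equiv\gamma \pmod p,\qquad \Nm(\alpha_0)\equiv11\pmod{72},
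$$
and with $\Nm(\alpha_0)\equiv2\pmod r$ for all primes $r\ge5$ dividing $Q$.

Let $\mathcal Q$ be the set of prime ideals of degree one having a generator $\alpha\equiv\alpha_0\pmod{Q\ell}$, and write $q=\Nm(\alpha)$. By the prime ideal theorem for ray classes, $\mathcal Q$ has positive density, and for each prime $r\nmid Q\ell$ the proportion of its members with $r\mid q^2-1$ is $2/(r-1)$. Consider
$$
s(q)=\sum_{\substack{r\mid q^2-1,\ r\nmid Q\ell\\ r\text{ prime}}}\frac1{r-1}.
$$
For $r\le\sqrt x$, the Brun--Titchmarsh inequality bounds the number of primes $q\le x$ with $r\mid q^2-1$ by $O(x/(r\log x))$. The primes $r>\sqrt x$ contribute $O(x^{-1/2})$ to each $s(q)$ with $q\le x$. By dominated convergence, the mean value of $s(q)$ on $\mathcal Q$ is
$$
\sum_{r\nmid Q\ell}\frac2{(r-1)^2}<\frac1{100}.
$$
So $s(q)<1/100$ for infinitely many members of $\mathcal Q$, and we fix one of them.

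No prime $r\ge5$ dividing $Q$ divides $q^2-1$, because $q\equiv2\pmod r$. Since $1/100+1/(\ell-1)<\log(49/48)$, the prime $q$ satisfies \eqref{admissible}. Furthermore, $p\nmid q(q^2-1)=|H|$, and $q\equiv1\pmod \ell$ implies that $q>2000$. By Theorems \ref{reduction} and \ref{nonvanishing}, we have $\beta^0(C_N\times H)=Ne+3$ for all sufficiently large primes $N$.

\smallskip\noindent
{\bf Step 2.} \emph{A triple product divisible by $p$.}
Let $\chi$ be the $\ell$th power residue character of $k=\mathcal O/\alpha\mathcal O$. Put
$$
(\chi_0,\chi_1,\chi_2,\chi_3)=(\chi,\chi^4,\chi^{-2},\chi^{-3})\qquad\text{and}\qquad(\theta_1,\theta_2,\theta_3)=(\chi^5,\chi^{-1},\chi^{-2}).
$$
The modules $W_i=W(1,\theta_i)$ are spherical of sign $1$ and pairwise non-isomorphic. Jacobi sums satisfy
$$
\gs(\chi_j)\gs(\phi)/\gs(\chi_j\phi)=J(\chi_j,\phi)=\chi_j(4)J(\chi_j,\chi_j).
$$
The second quadruple in Lemma \ref{triple}.3 is $(\chi_j\phi)_j$, so that $\Gamma'=\bar\Gamma$. It follows that
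$$
\kappa=2q^2-J-\bar J,\qquad\text{where}\quad J=\prod_{b\in\{1,4,-2,-3\}}\sigma_b\big(J(\chi,\chi)\big).
$$

By Stickelberger's theorem, $J(\chi,\chi)$ generates the same ideal as $\prod_{b\in\Omega}\sigma_b(\alpha)$, where $\Omega$ is a system of representatives of $(\Z/\ell\Z)^\times/\{\pm1\}$. All conjugates of both numbers have absolute value $\sqrt q$, so their quotient is a root of unity in $\mathcal O$. Since $J(\chi,\chi)\equiv-1$ and $\alpha\equiv1$ modulo $(1-\zeta)^2$, this quotient is $-1$. Thus
$$
J(\chi,\chi)\equiv-\gamma^u\bar\gamma^{w-u}\pmod p\qquad\text{for some }u\in[0,w].
$$
The automorphisms $\sigma_1$ and $\sigma_4$ fix $\gamma$, while $\sigma_{-2}$ and $\sigma_{-3}$ send it to $\bar\gamma$. Hence $J\equiv(\gamma\bar\gamma)^{2w}\equiv4\equiv q^2\pmod p$, and so $\kappa\in p\mathcal O$.

\smallskip\noindent
{\bf Step 3.} \emph{A zero-sum free sequence of length four.}
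The $W_i$ are induced from a Borel subgroup. By Mackey's formula, the free orbit of $H$ on $\mathbb P^1(k)^3$ contributes one dimension to $(W_1\otimes W_2\otimes W_3)^H$. The other orbits contribute nothing, because $\theta_1\theta_2^{\pm1}\theta_3^{\pm1}\ne1$ for all choices of signs. So $\Av$ has rank one on this tensor product. The same holds for the averaging operator $\mathsf Q$ of $T\times T\times T$, and
$$
\tr(\Av\mathsf Q)=\frac{\kappa}{q(q-1)e^2}.
$$

We reduce modulo a prime above $p$ and work over $F=\overline{\F}_p$. Since $p\nmid|H|$, this preserves irreducibility, isomorphism types, self-duality, signs, and the dimensions of fixed spaces. Thus $\Av$ and $\mathsf Q$ still have rank one, and now $\tr(\Av\mathsf Q)=0$ by Step 2. Consequently $\Av\mathsf Q=0$ or $\mathsf Q\Av=0$. The second equation is the transpose of the first one for the dual modules. By self-duality, we have $\Av\mathsf Q=0$ in both cases. That is, $\Av(y_1\otimes y_2\otimes y_3)=0$ for nonzero vectors $y_i\in W_i^T$.

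The tensor product of one or two of the modules $W_1,W_2,W_3$ has no nonzero invariants. Finally, let $y_4$ be a nonzero $T$-fixed vector of $W(1,\phi)$, whose sign is $\phi(-1)=-1$. If $4\in I\subseteq[1,4]$, then $\tau$ acts by $-1$ on $\bigotimes_{i\in I}y_i$, and so $\Av$ annihilates this vector. Hence $y_1,y_2,y_3,y_4$ is zero-sum free over $F$. Lemma \ref{lower} gives $\beta^p(C_N\times H)\ge Ne+4$ for all primes $N>\max\{p,e\}$.
\end{proof}

\section{Proof of Theorem \ref{reduction}}\label{sec:reduction}

In this section $F=\C$ and $q>1024$. We first show that a product of at least four eigenvectors can be annihilated by $\Av$ only because of a sign. The proof uses the standard method for sums of products of trace functions (see \cite{Fo-Ko-Mi15}). For the bound $|\Phi_y|\le2\sqrt q$, compare \cite{Ka93}.

\begin{lemma}\label{four}
Let $s\ge4$ and let $y_1,\ldots,y_s$ be unit $T$-eigenvectors in irreducible $H$-modules of dimension greater than one, whose characters have product $1$. If $\Av(y_1\otimes\cdots\otimes y_s)=0$, then $\prod_ic_{y_i}(\tau)=-1$. In particular, all these characters have order at most two.
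\end{lemma}

\begin{proof}
We have $\prod_ic_{y_i}(\tau)\in\{0,\pm1\}$. By \eqref{norm}, it suffices to show that
\begin{equation}\label{error}
e^{1-s}\sum_{\delta\ne0,1}\prod_i\Phi_{y_i}(\delta)\ge-\frac{32}{\sqrt q}.
\end{equation}

Consider a single function $\Phi_y$ as in \eqref{Phi}. The classes $(t,\zeta)$ with $t+\bar t=\zeta+\bar\zeta$ are the $k$-points of a smooth affine surface $\mathcal S$. Over $\bar k$, it is the complement in $\mathbb P^2$ of the four lines $t\bar t\zeta\bar\zeta=0$, which are in general position. The summand in \eqref{Phi} is the trace function of a lisse sheaf $\mathcal L$ of rank one and of order prime to $q$, obtained from the Lang torsors of the two tori. Over $\bar k$, it is the Kummer sheaf of $\tilde\mu^{-1}(t/\bar t)\tilde\theta(\zeta/\bar\zeta)$, where $\tilde\mu(a)=\mu(a^{1-q})$ and $\tilde\theta(a)=\theta(a^{1+\eps q})$ for $a\in E^\times$. Since $\mu$ occurs in $W(\eps,\theta)$, we have $\tilde\mu\ne\tilde\theta^{\pm1}$.

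Let $\pi=\zeta\bar\zeta/(t\bar t)\colon\mathcal S\to\mathbb G_m$. Its geometric fibres are as follows.
\begin{itemize}
\item For $\delta\ne1$, the fibre is a smooth conic minus four points. The local monodromies $\tilde\mu^{\pm1}\tilde\theta^{\pm1}$ of $\mathcal L$ at these points are nontrivial. So only $H^1_c$ is nonzero, and it has dimension two and is pure of weight one.
\item For $\delta=1$, the fibre consists of the two copies $\zeta=t$ and $\zeta=\bar t$ of $\mathbb G_m$, which meet in one point. On each of them, $\mathcal L$ is a nontrivial Kummer sheaf. So only $H^1_c$ is nonzero, and it has dimension one.
\end{itemize}
Let $\mathcal F$ be $R^1\pi_!\mathcal L$, twisted by the unramified character sending Frobenius to $-\eps$. Its trace function is $\Phi_y$. In particular, $|\Phi_y(\delta)|\le2\sqrt q$ for $\delta\ne0,1$, which proves \eqref{error} for $s\ge5$.

Since $\pi$ is affine, Artin's vanishing theorem \cite[Section 4.1]{BBD82} shows that $\mathcal F$ has no nonzero section with finite support. Hence $\mathcal F$ is lisse on $U=\mathbb G_m\setminus\{1\}$, and its stalk at $1$ injects into the inertia invariants. Frobenius acts on this stalk by $\Phi_y(1)$, and \eqref{Phi} gives $\Phi_y(1)=1$. By \cite[Th\'eor\`eme 1.8.4]{De80}, an eigenvalue of weight zero belongs to the graded piece of degree $-1$ of the monodromy filtration. So a Frobenius element of the decomposition group at $1$ has the eigenvalues $1$ and $q$ on the generic stalk.

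Moreover, the Euler characteristics satisfy $\chi_c(\mathbb G_m,\mathcal F)=-\chi_c(\mathcal S,\mathcal L)=-\chi_c(\mathcal S)=-1$. Thus $\chi_c(U,\mathcal F)=-2$, and $\mathcal F$ is tame by the Grothendieck--Ogg--Shafarevich formula.

Now let $s=4$ and let $\mathcal G$ be the tensor product of the four sheaves on $U$. It is tame of rank $16$ and pure of weight four. The eigenvalues of the above Frobenius element on $\mathcal G$ are powers of $q$. By purity, all its eigenvalues on the geometric coinvariants equal $q^2$. Hence the trace of Frobenius on $H^2_c(U_{\bar k},\mathcal G)$ is nonnegative. Finally, $\dim H^1_c=16+\dim H^2_c\le32$, and $H^1_c$ has weights at most five by \cite[Th\'eor\`eme 3.3.1]{De80}. The trace formula gives $\sum_{\delta}\prod_i\Phi_{y_i}(\delta)\ge-32q^{5/2}$, and \eqref{error} follows.
\end{proof}

By Dickson's classification, a subgroup of $H$ not containing $\PSL_2(k)$ lies in a Borel subgroup, or in a dihedral group of order $2(q\pm1)$, or has order at most $60$. The next lemma is an instance of the linear growth of the generalized Noether numbers of Cziszter and Domokos \cite{Cz-Do13}.

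\begin{lemma}\label{growth}
There is a positive integer $c$, depending only on $q$, with the following property. If $L\le H$ does not contain $\PSL_2(k)$, if $V$ is an $H$-module, and if $j\ge0$, then the ideal $(\C[V]^L_+)^j\,\C[V]$ contains all forms of degree at least $je+c$.
\end{lemma}

\begin{proof}
We may enlarge $L$ to a group in Dickson's list. On each irreducible $L$-module, the nonconstant homogeneous invariants of degree at most $e$ vanish simultaneously only at $0$. Indeed, for $|L|\le60$ this follows from Noether's bound. In the other cases the linear characters have order at most $q-1$. For the two-dimensional modules of a dihedral group of order $2m$, we use $xy$ and $x^m+y^m$. The only nonlinear irreducible module of a Borel subgroup lies in a permutation module of degree $q$, where we use the elementary symmetric functions.

It follows that, for every $L$-module $V'$, the ring $\C[V']$ is a finite module over the subalgebra generated by the invariants of degree at most $e$. This yields a constant $c$ for the sum of $|L|$ copies of the regular module. The ideal in question is stable under polarization. By Weyl's polarization theorem, the same $c$ works for any number of copies, and by restriction it works for every $V$.
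\end{proof}

Besides the Cauchy--Davenport theorem, we use the following known results.
\begin{itemize}
\item[(i)] In characteristic zero, the Noether number is attained on the regular module \cite{Sc91}.
\item[(ii)] If $H$ acts on a commutative $\C$-algebra $A$ and $I$ is an $H$-stable ideal, then $I^{|H|}\subseteq I^HA$ (Fogarty and Benson; see \cite{Fo01} and \cite[Section 3.8]{De-Ke02}).
\item[(iii)] A sequence over $C_N$ of length at least $N$ has a nontrivial zero-sum subsequence whose length is at most the maximal multiplicity of a term (\cite[Section 5.7]{Ge-HK06}).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{reduction}]
Put $G=C_N\times H$, $n=Ne$, $h=|H|$, and $\beta=\beta^0(G)$. Take two non-isomorphic spherical modules of sign $1$ and one of sign $-1$. Their $T$-fixed vectors form a zero-sum free sequence, so $\beta\ge n+3$ by Lemma \ref{lower}. For the upper bound, we put
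$$
r=2h^2+e+3eh\qquad\text{and}\qquad D=e^2(r+c),
$$
and we suppose that the prime $N$ is large in terms of $q$.

Let $V=\bigoplus_iV_i$ be the regular $G$-module, written as a sum of irreducible modules. Then $R=\C[V]$ is multigraded. The group $C_N$ acts on a multihomogeneous polynomial by a character, which we regard as an element of $\Z/N\Z$ and call its \emph{weight}. Let $\mathfrak a\subset R$ be the ideal generated by the homogeneous $G$-invariants with degree in $[1,\beta-1]$ and by all forms of degree greater than $\beta$.

Let $\mathbf m=(m_i)$ be the multidegree of a multihomogeneous indecomposable invariant of degree $\beta$. Then $R_{\mathbf m}$ has weight zero, and averaging over $G$ shows that $R_{\mathbf m}\not\subseteq\mathfrak a$. Applying (ii) to $R^{C_N}$, we obtain that
\begin{equation}\label{many}
(R^{C_N}_+)^{h+1}\subseteq\mathfrak a .
\end{equation}

\smallskip\noindent
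{\bf A1.} \emph{There is a summand, say $V_0$, with $\dim V_0>1$ and $m_0>N/h^2$.}

\begin{proof}
We have $G/[G,G]\cong C_{2N}$. So any $2N$ coordinates of one-dimensional summands have an invariant subproduct, which lies in $\mathfrak a$. Hence these summands contribute less than $2N$ to $\beta$, and the others contribute at least $2N$. Form the sequence of the weights of the coordinates on these other summands, where $V_i$ is counted $m_i$ times. If all its multiplicities were at most $N/h$, then (iii) would give $h+1$ disjoint nontrivial zero-sum subsequences. By \eqref{many}, this is impossible. As at most $h$ summands have the same weight, the assertion follows.
\end{proof}

By \eqref{many}, the coordinates on $V_0$ have nonzero weight, and we normalize it to be $1$. Let $0\ne v\in V_0$ and let $L\le H$ be the stabilizer of the line $\C v$. Since $\dim V_0>1$, the group $L$ does not contain $\PSL_2(k)$. We put $d=|L|(h-|L|)$, so that $0<d<h^2$. The next assertion is proved by a variant of the product used for (ii).

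\smallskip\noindent
{\bf A2.} \emph{There is a form $f$ of degree $2d$ on $V_0$, depending only on the $H$-module $V_0$ and on $v$, such that $f(v)\ne0$ and $fu\in\mathfrak a$ for every multihomogeneous $u\in R^L$ of weight $-d$. Moreover, $f\cdot(R^L_+)^{N+h}\subseteq\mathfrak a$.}

\begin{proof}
By multiplying the $L$-translates of suitable linear forms, we find $L$-invariant forms $b$ and $b_g$, for $g\in H\setminus L$, of degree $|L|$ on $V_0$ such that $b$ has no zero on $Hv$, $b_g(v)\ne0$, and $b_g(gv)=0$. We regard them as functions on $V$ and put
$$
P(s,s')=\prod_{g\in H\setminus L}\big(b_g(s')b(gs)-b(s')b_g(gs)\big)=\sum_jP_j(s)P_j'(s'),
$$
where $P_j$ and $P_j'$ are forms of degree $d$ on $V_0$. Let $f(s)=P(s,s)$. Then $f(v)\ne0$, and $P(s,gs)$ equals $f(s)$ for $g\in L$ and $0$ for $g\notin L$. Therefore
$$
|L|\,f(s)u(s)=\sum_{g\in H}P(s,gs)u(gs)=\sum_jP_j(s)\sum_{g\in H}(P'_ju)(gs).
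$$
The inner sums are $H$-invariant and have weight zero, and their degree is positive and less than $\deg(fu)$. Hence $fu\in\mathfrak a$.

Now take $N+h$ multihomogeneous elements of $R^L_+$. If more than $h$ of them have weight zero, then \eqref{many} applies. Otherwise, by Cauchy--Davenport, some subproduct has weight $-d$.
\end{proof}

Choose an $L$-semi-invariant linear form $x$ on $V_0$ with $x(v)\ne0$. As $v$ varies, the forms $fx^D$ have no common zero other than $0$. By the Nullstellensatz, they generate an ideal containing all forms on $V_0$ of a degree that depends only on $q$. By {\bf A1}, we can therefore fix $v$ such that
\begin{equation}\label{alive}
fx^DR_{\mathbf m'}\not\subseteq\mathfrak a,
\end{equation}
where $\mathbf m'$ arises from $\mathbf m$ by subtracting $2d+D$ from $m_0$.

Suppose that the character of $L$ on $\C x$ has order less than $e$. Then Lemma \ref{growth} gives $x^DR_{\mathbf m'}\subseteq(R_+^L)^jR$ with
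$$
j=\Big\lfloor\frac{D}{e-1}\Big\rfloor+\Big\lfloor\frac{Ne-2h^2-D-c}{e}\Big\rfloor\ge N+h,
$$
which contradicts {\bf A2} and \eqref{alive}. So $L$ contains an element of order at least $e$, and hence a conjugate of $T$. Since the linear characters of a dihedral group have order at most two, Dickson's list shows that $L$ is this conjugate. We may suppose that $L=T$. Then $T$ acts faithfully on $\C x$, and $e\mid d$.

We choose the coordinates on each $V_i$ to be $T$-eigenvectors, with $x$ among them. We identify the character group of $C_N\times T$ with $\Z/n\Z$ such that $x$ has character $1$, and we call the character of a monomial its \emph{type}. The type reduces to the weight modulo $N$, and it is divisible by $e$ if and only if the monomial is $T$-invariant. A monomial $M\in R_{\mathbf m'}$ is called \emph{essential} if $fx^DM\notin\mathfrak a$. By \eqref{alive}, there is at least one.

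\smallskip\noindent
{\bf A3.} \emph{In an essential monomial $M$, fewer than $r$ factors have a type different from $1$.}

\begin{proof}
Suppose that there are $r$ such factors. We put each of them, say $x'$, into a block together with some of the $D\ge2er$ factors of $x^D$.
\begin{itemize}
\item If the type of $x'$ is not $1$ modulo $e$, the block is the $T$-invariant monomial $x^jx'$ with $j\in[0,e-2]$. We give it the value $1$.
\item Otherwise the block is $x^e\cdot x^{e-1}x'$, a product of two $T$-invariant monomials of different weights. We give it the value $3$.
\end{itemize}
We split all but fewer than $e$ of the remaining factors of $x^DM$ into $T$-invariant blocks of degree at most $e$, each of value $1$.

The degree of a block is at most $e$ times its value, and the inequality is strict for the first $r$ blocks. So the values add up to at least $(Ne-2h^2-e+r)/e=N+3h$. By \eqref{many}, at most $h$ blocks have a nonconstant divisor of weight zero, and we discard these. The values of the other blocks add up to at least $N$. If such a block has value $a$, then its $T$-invariant divisors, including $1$, have at least $a+1$ distinct weights. By Cauchy--Davenport, $x^DM$ has a $T$-invariant divisor of weight $-d$, which contradicts {\bf A2}.
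\end{proof}

Put $C=2h^2+r$ and let $M$ be essential. By {\bf A3}, $x^DM$ has at least $n-C$ factors of type $1$. By {\bf A2}, it has no divisor of type $-d$. Thus it has fewer than $n$ factors of type $1$, whence $\beta\le n+C$. For the same reason, the type of each of its factors is represented by an integer in $[-C,C]$.

Each $V_i$ is multiplicity free under $T$, so the types of its coordinates are distinct and congruent modulo $N$. At most one of them is represented in $[-C,C]$. It follows that \emph{there is exactly one essential monomial}, namely $M=\prod_ix_i^{m_i'}$, where $x_i$ is a coordinate on $V_i$ of type $u_i\in[-C,C]$ and $x_0=x$. The integer $\sum_im_iu_i$ is divisible by $N$ and differs from $n$ by a bounded amount. So it equals $n$, and
\begin{equation}\label{excess}
\beta-n=\sum_im_i(1-u_i).
\end{equation}
Let $v_i\in V_i$ be the basis vector dual to $x_i$, and put $v_i=0$ if $m_i=0$.

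\smallskip\noindent
{\bf A4.} \emph{If $0\ne\mathbf k\le\mathbf m'$ and $\sum_ik_iu_i=0$, then $\Av\big(\bigotimes_iv_i^{\otimes k_i}\big)=0$.}

\begin{proof}
Otherwise an $H$-invariant multilinear form yields a $G$-invariant $g\in R_{\mathbf k}$ that does not vanish at the point $(v_i)_i$. This means that $\prod_ix_i^{k_i}$ occurs in $g$. So $M$ occurs in $g\prod_ix_i^{m_i'-k_i}$, and no other monomial of this product is essential. Since $g\in\mathfrak a$, we get $fx^DM\in\mathfrak a$, a contradiction.
\end{proof}

Let $y_1,\ldots,y_s$ be the vectors $v_i$ with $u_i\le0$, each listed $m_i$ times, and let $j=-\sum_{u_i\le0}m_iu_i$. By \eqref{excess}, we have $\beta-n\le s+j$. By {\bf A3}, $j$ is bounded, and so $j\le m_0'$. By {\bf A4}, no summand with $u_i=0$ is the trivial $H$-module, and hence all these summands are spherical.

\smallskip\noindent
CASE 1: $j>0$.

By {\bf A4}, we have $\Av(v_0^{\otimes j}\otimes y_1\otimes\cdots\otimes y_s)=0$. Suppose that $s+j\ge4$. If a summand with $u_i<0$ is one-dimensional, then $e/2$ divides $u_i$, and so $j\ge4$. In this case we absorb all one-dimensional factors into one copy of $v_0$. Thus we always have at least four factors in irreducible modules of dimension greater than one. One of them is $v_0$, whose character has order $e$. This contradicts Lemma \ref{four}, and so $\beta\le n+3$.

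\smallskip\noindent
CASE 2: $j=0$.

The $y_i$ are $T$-fixed, and they form a zero-sum free sequence by {\bf A4}. The invariant bilinear form of a spherical module is nonzero on its $T$-fixed line, so the $s$ modules are pairwise non-isomorphic. By Lemma \ref{four}, the product of any four of their signs is $-1$. This is impossible for five signs, whence $s\le4$ and $\beta\le n+4$.

Suppose that $s=4$. Then one or three signs are negative, and we omit one module of negative sign. The only spherical module of dimension $q$ is $W(1,\phi)$, and its sign is $\phi(-1)=-1$. If it occurs, we omit this one. The other three modules form a vanishing triple.
\end{proof}

\section{Proof of Theorem \ref{nonvanishing}}\label{sec:nonvanishing}

We use Mann's theorem \cite{Ma65}: if a sum of $s$ roots of unity vanishes and no proper nonempty subsum does, then the order of the quotient of any two terms divides the product of the primes up to $s$. The use of $L(1,\chi)\ne0$ in Step 1 below follows Baker, Birch, and Wirsing \cite{Ba-Bi-Wi73} and Koblitz and Rohrlich \cite{Ko-Ro78}.

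\begin{proof}[Proof of Theorem \ref{nonvanishing}]
Write $m=q^2-1=3m'$. By \eqref{admissible}, $m'$ has no odd prime divisor below $50$. Hence a vanishing sum of at most eight $m'$th roots of unity splits into pairs $\{\xi,-\xi\}$.

Suppose that the modules $W(\eps_i,\theta_i)$, for $i\in[1,3]$, form a vanishing triple. In Lemma \ref{triple} we then have $\kappa=0$, which forces
\begin{equation}\label{Gamma}
\Gamma=q^4 .
\end{equation}
In particular, $\lambda_j^2\ne1$ for all $j$. Let $\zeta_j=\exp(2\pi ia_j)$ be the value of $\lambda_j$ at a fixed generator of $E^\times$, so that $\zeta_0\zeta_1\zeta_2\zeta_3=1$.

The three ways of splitting $[0,3]$ into two pairs correspond to the three modules. If $\{j,j'\}$ belongs to the $i$th splitting, then $\zeta_j\zeta_{j'}$ has the same order as $\theta_i$. This order exceeds $2$ and divides $q-\eps_i$. So it is not divisible by $8$. Moreover, $\eps_i=-1$ if the order divides $q+1$, and also if it is divisible by $3$ or by $4$.

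For $b\in\Z$, put $f(b)=\sum_j(\zeta_j^b-\zeta_j^{-b})$. Any four numbers with product $1$ satisfy
\begin{equation}\label{factor}
\sum_{j=0}^3(\zeta_j-\zeta_j^{-1})=-\zeta_0^{-1}\prod_{i=1}^3(1-\zeta_0\zeta_i),
\end{equation}
and therefore $f(1)\ne0$.

\smallskip\noindent
{\bf Step 1.} Let $\rho\equiv3\pmod{m'}$ and $\rho\equiv\pm1\pmod3$. We show that, for both signs,
\begin{equation}\label{relation}
3f(1)+f(3)=f(\rho).
\end{equation}

Let $t$ be coprime to $m$, and let $\langle\cdot\rangle$ denote the fractional part. By Stickelberger's theorem, there is a valuation, taking the value $1$ at $q$, in which the Gauss sum of the character with parameter $a$ has the value $\langle ta\rangle+\langle tqa\rangle$. By Lemma \ref{triple}.1 and \eqref{Gamma}, we get $\sum_j(\langle ta_j\rangle+\langle\frac12-ta_j\rangle)=4$. This says that $\sum_j\sgn\sin(2\pi ta_j)=0$. The Fourier series of $\sgn\sin$ turns it into
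$$
\sum_{b\ge1\text{ odd}}\frac{f(tb)}b=0.
$$

Let $\mathcal D$ be the set of odd positive integers all of whose prime factors divide $m$. For an odd Dirichlet character $\chi$ modulo $m$ and $s>1$, we have
$$
\sum_t\bar\chi(t)\sum_{b\text{ odd}}\frac{f(tb)}{b^s}=L(s,\chi)\sum_t\bar\chi(t)\sum_{b\in\mathcal D}\frac{f(tb)}{b^s},
$$
where $t$ runs through $(\Z/m\Z)^\times$. We let $s\to1$ and use $L(1,\chi)\ne0$. As $f$ is an odd function, it follows that $\sum_{b\in\mathcal D}f(tb)/b=0$ for all $t$.

By \eqref{admissible}, the sum of $1/b$ over all $b\in\mathcal D$ that are not powers of $3$ is less than $\frac32\cdot\frac1{48}$. Since $|f|\le8$, the series $g(t)=\sum_{j\ge0}3^{-j}f(3^jt)$ satisfies $|g(t)|<1/4$. Now $3^j\rho\equiv3^{j+1}\pmod m$ for $j\ge1$, whence
$$
|3f(t)+f(3t)-f(\rho t)|=|3g(t)-g(\rho t)|<1.
$$
So all conjugates of the algebraic integer $3f(1)+f(3)-f(\rho)$ have absolute value less than $1$. This proves \eqref{relation}.

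\smallskip\noindent
{\bf Step 2.} Write $\zeta_j=\xi_j\omega^{e_j}$, where $\omega=\exp(2\pi i/3)$, $e_j\in\{0,\pm1\}$, and $\xi_j^{m'}=1$. Then $\prod_j\xi_j=1$ and $\sum_je_j\equiv0\pmod3$. Let $\sigma$ be the automorphism of the $m'$th cyclotomic field that cubes the roots of unity, and put
$$
P=\sum_{e_j=0}(\xi_j-\xi_j^{-1}),\qquad R=\sum_{e_j\ne0}(\xi_j-\xi_j^{-1}),\qquad S=\sum_je_j(\xi_j+\xi_j^{-1}).
$$
Then $f(1)=P-\frac12R+\frac{\sqrt{-3}}2S$,
$$
f(3)=\sigma P+\sigma R,\qquad\text{and}\qquad f(\rho)=\sigma P-\tfrac12\sigma R\pm\tfrac{\sqrt{-3}}2\sigma S.
$$
Hence \eqref{relation} gives
\begin{equation}\label{two}
S=0\qquad\text{and}\qquad 2P=R-\sigma R.
\end{equation}
As $f(1)\ne0$, we have $R\ne0$, and so not all $e_j$ are zero. After permuting the indices, three cases remain.

\smallskip\noindent
CASE 1: $(e_j)=(1,-1,0,0)$.

From $S=0$ we get $\xi_1=\xi_0^{\pm1}$. Since $\zeta_0\zeta_1\ne1$, we have $\xi_1=\xi_0=:\xi$ and $\xi^2\ne1$. Write $\xi_2=\xi^{-1}\eta$ and $\xi_3=\xi^{-1}\eta^{-1}$. After division by $\xi-\xi^{-1}$, the second equation in \eqref{two} reads $\eta+\eta^{-1}=\xi^2+\xi^{-2}$. So the $\zeta_j$ are $\xi,\xi\omega,\xi\omega^2,\xi^{-3}$ in some order.

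The orders of $\xi^2\omega$ and $\xi^2\omega^2$ are divisible by $3$, and so they divide $q+1$. Then the order of $\xi^2$ also divides $q+1$, and all $\eps_i$ equal $-1$. By Lemma \ref{triple}.2, we have
$$
\Gamma=\gs(\lambda)\gs(\lambda\psi)\gs(\lambda\psi^2)\gs(\lambda^{-3}),
$$
where $\psi$ is a cubic character of $E^\times$ and $\lambda$ restricts to $\phi$ on $k^\times$. The Davenport--Hasse product formula and $q\equiv2\pmod3$ give
$$
\Gamma=\lambda(3)^{-3}q^2\,\gs(\lambda^3)\gs(\lambda^{-3})=\phi(-3)q^4=-q^4,
$$
which contradicts \eqref{Gamma}.

\smallskip\noindent
CASE 2: $(e_j)=\pm(1,1,1,0)$.

All products $\zeta_j\zeta_{j'}$ with $j\ne j'$ have order divisible by $3$, so all $\eps_i$ equal $-1$. By Lemma \ref{triple}.2, we have $\lambda_j(-1)=\phi(-1)=-1$. Since $8\mid m$, the order of each $\xi_j$ is divisible by $8$. On the other hand, the six terms of the vanishing sum $S$ cancel in pairs. So the multiset of the real parts of $\xi_0,\xi_1,\xi_2$ is symmetric about $0$, and therefore it contains $0$. Thus some $\xi_j$ has order $4$, a contradiction.

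\smallskip\noindent
CASE 3: $(e_j)=(1,1,-1,-1)$.

We apply \eqref{factor} to the four numbers $\sqrt{-1}\,e_j\xi_j$. Then $S=0$ becomes
$$
(1+\xi_0\xi_1)(1-\xi_0\xi_2)(1-\xi_0\xi_3)=0.
$$
Since $\xi_0\xi_2=\zeta_0\zeta_2$ and $\xi_0\xi_3=\zeta_0\zeta_3$ differ from $1$, we get $\xi_0\xi_1=\xi_2\xi_3=-1$. Hence $R=2\sum_j\xi_j$, and \eqref{two} gives $\sum_j\xi_j-\sum_j\xi_j^3=0$. These eight terms cancel in pairs. So the function
$$
w(\xi)=|\{j\colon\xi_j=\xi\}|-|\{j\colon\xi_j=-\xi\}|
$$
on the $m'$th roots of unity satisfies $w(\xi^3)=w(\xi)$.

If $w(\xi_j)>0$, then the orbit of $\xi_j$ under cubing has at most four elements. So the order of $\xi_j$ divides $2$, $8$, $26$, or $80$, and as it divides $m'$, it divides $8$. If $w(\xi_j)\le0$, then $\xi_j=-\xi_{j'}$ for some $j'$. Since $R\ne0$, the pair $\{j,j'\}$ is $\{0,1\}$ or $\{2,3\}$, and so $\xi_j=\pm1$.

Thus $\xi_j^8=1$ for all $j$, and both $\zeta_0\zeta_2$ and $\zeta_0\zeta_3$ have order $4$. So two of the three modules have the form $W(-1,\theta)$ with $\theta$ of order $4$. They are isomorphic, which is the final contradiction.
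\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba-Bi-Wi73}
A.~Baker, B.~J.~Birch, and E.~A.~Wirsing, \emph{On a problem of Chowla}, J. Number Theory \textbf{5} (1973).

\bibitem{BBD82}
A.~Beilinson, J.~Bernstein, and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem{Be-Ev-Wi98}
B.~C.~Berndt, R.~J.~Evans, and K.~S.~Williams, \emph{Gauss and Jacobi Sums}, Wiley, 1998.

\bibitem{Cz-Do13}
K.~Cziszter and M.~Domokos, \emph{On the generalized Davenport constant and the Noether number}, Cent. Eur. J. Math. \textbf{11} (2013).

\bibitem{Cz-Do-Ge16}
K.~Cziszter, M.~Domokos, and A.~Geroldinger, \emph{The interplay of invariant theory with multiplicative ideal theory and with arithmetic combinatorics}, Multiplicative Ideal Theory and Factorization Theory, Springer, 2016, arXiv:1505.06059.

\bibitem{Cz-Do-Sz18}
K.~Cziszter, M.~Domokos, and I.~Sz\"oll\H{o}si, \emph{The Noether numbers and the Davenport constants of the groups of order less than $32$}, J. Algebra \textbf{510} (2018), arXiv:1702.02997.

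\bibitem{De80}
P.~Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980).

\bibitem{De-Ke02}
H.~Derksen and G.~Kemper, \emph{Computational Invariant Theory}, Springer, 2002.

\bibitem{Fl00}
P.~Fleischmann, \emph{The Noether bound in invariant theory of finite groups}, Adv. Math. \textbf{156} (2000).

\bibitem{Fo01}
J.~Fogarty, \emph{On Noether's bound for polynomial invariants of a finite group}, Electron. Res. Announc. Amer. Math. Soc. \textbf{7} (2001).

\bibitem{Fo-Ko-Mi15}
\'E.~Fouvry, E.~Kowalski, and Ph.~Michel, \emph{A study in sums of products}, Philos. Trans. Roy. Soc. A \textbf{373} (2015).

\bibitem{Ge-HK06}
A.~Geroldinger and F.~Halter-Koch, \emph{Non-Unique Factorizations}, Chapman \& Hall/CRC, 2006.

\bibitem{Ge-Qu-Wa26}
A.~Geroldinger, Y.~Qu, and G.~Wang, \emph{On the order of elements in extremal minimal zero-sum sequences}, arXiv:2611.02063.

\bibitem{Gr87}
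J.~Greene, \emph{Hypergeometric functions over finite fields}, Trans. Amer. Math. Soc. \textbf{301} (1987).

\bibitem{Ka02}
A.~C.~Kable, \emph{Legendre sums, Soto-Andrade sums and Kloosterman sums}, Pacific J. Math. \textbf{206} (2002).

\bibitem{Ka93}
N.~M.~Katz, \emph{Estimates for Soto-Andrade sums}, J. Reine Angew. Math. \textbf{438} (1993).

\bibitem{Kn04}
F.~Knop, \emph{On Noether's and Weyl's bound in positive characteristic}, Invariant Theory in All Characteristics, CRM Proc. Lecture Notes, vol.~35, Amer. Math. Soc., 2004, arXiv:math/0207194.

\bibitem{Ko-Ro78}
N.~Koblitz and D.~Rohrlich, \emph{Simple factors in the Jacobian of a Fermat curve}, Canad. J. Math. \textbf{30} (1978).

\bibitem{Li26}
C.~Liu, \emph{Davenport constants with growing binary rank}, arXiv:2610.38447.

\bibitem{Ma65}
H.~B.~Mann, \emph{On linear relations between roots of unity}, Mathematika \textbf{12} (1965).

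\bibitem{PS83}
I.~Piatetski-Shapiro, \emph{Complex Representations of $\GL(2,K)$ for Finite Fields $K$}, Contemp. Math., vol.~16, Amer. Math. Soc., 1983.

\bibitem{Sc91}
B.~J.~Schmid, \emph{Finite groups and invariant theory}, Topics in Invariant Theory, Lecture Notes in Math., vol.~1478, Springer, 1991.

\end{thebibliography}

\end{document}
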